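\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\textsc{Markov-Modulated Affine Processes\\ via the Maximum Principle}}
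\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurt and Frey proved that the martingale problem for an affine process is well-posed when the constant parts of its coefficients are bounded measurable functions of an exogenous Feller process. They also computed the Fourier--Laplace transform of the solution. We give a short proof of these results. The positive maximum principle, applied in the affine variable alone, yields an inequality from which the Hahn--Banach theorem produces the marginal distributions. A linear Volterra equation then gives the transform formula, uniqueness and the strong Markov property. The proof needs no approximating processes, no tightness, no smoothing of the coefficients and no prior existence theorem for affine processes.
\end{abstract}

{\small
\paragraph{Keywords} Affine processes $\cdot$ Markov modulation $\cdot$ Martingale problem $\cdot$ Positive maximum principle $\cdot$ Forward equation $\cdot$ Measurable coefficients

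\paragraph{Mathematics Subject Classification (2020)} 60J25 $\cdot$ 60J35 $\cdot$ 60G44
}

\section{Introduction}

The affine processes of Duffie, Filipovi\'c and Schachermayer \cite{DFS} are Markov processes on $\R^m_+\times\R^{n-m}$ whose drift, diffusion matrix, jump measure and killing rate are affine in the state $y$. Kurt and Frey \cite{KF} let an autonomous Feller process $X$ drive the intercepts of these affine functions. The resulting pair $(X,Y)$ is called a \emph{Markov-modulated affine process} (MMAP). It is specified by an operator
\[
\cL f(x,y)=Af(\cdot,y)(x)+B_xf(x,\cdot)(y),
\]
where $A$ generates $X$ and each $B_x$ is an affine generator. Their main theorem allows $A$ to be unbounded and $B_x$ to be merely measurable in $x$. It states that the martingale problem for $\cL$ is well-posed, that the solution is a strong Markov process, and that
\begin{equation}\label{eq:intro}
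\E_{(x,y)}\big[e^{\ip{u}{Y_t}}\big]=\varphi(t,x;u)\,e^{\ip{\psi(t,u)}{y}} .
\end{equation}
Here $\psi$ solves the usual generalized Riccati equations and $\varphi$ is a Feynman--Kac functional of $X$.

Modulation by a Markov chain had been treated by van Beek, Mandjes, Spreij and Winands \cite{vB}. To reach unbounded $A$, the proof in \cite{KF} replaces $A$ by its Yosida approximations and solves the resulting problems by perturbing the affine processes of \cite{DFS}. It then proves tightness on Skorokhod space and passes to a limit. A second approximation, by smooth potentials for which a Cauchy problem has classical solutions, leads to \eqref{eq:intro} and to uniqueness. One could instead condition on $X$ and appeal to the theory of time-inhomogeneous affine processes \cite{Fil,KSW}. That route rests on the existence theorems of that theory, and it still requires a uniqueness proof for the joint martingale problem.

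This paper proves the theorem directly. As noted in \cite{KF}, the standard existence theorem based on the positive maximum principle \cite[Theorem~4.5.4]{EK} does not apply, because $\cL f$ need not be continuous. But $\cL f$ is discontinuous only in $x$, and the law of $X$ is known in advance. We therefore maximize over $y$ alone and integrate over $X$. For test functions $f(s,x,y)$ this gives
\begin{equation}\label{eq:introineq}
f(0,x,y)\le\int_0^\infty \E^X_x\Big[\sup_{y'}\big(-(\partial_s+\cL)f\big)(s,X_s,y')\Big]\,ds ,
\end{equation}
an inequality that requires no regularity of the coefficients in $x$. The Hahn--Banach theorem turns \eqref{eq:introineq} into a solution of the forward equation. Testing an arbitrary solution against $e^{\ip{\psi(t-s,u)}{y}}$ gives a Volterra equation with a bounded potential, and iterating that equation gives \eqref{eq:intro}. The rest follows by standard arguments. No result of \cite{KF} is used. From affine theory we quote only the solvability of the Riccati equations, which is needed even to state \eqref{eq:intro}.

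Several ingredients are borrowed. The elementary estimates for $B_x$ and the cutoff in Lemma~\ref{lem:B} follow \cite[Section~8]{DFS}. The exponential test function is the usual one in affine theory, and it is also used in \cite{KF}. Obtaining occupation measures by convex duality is a familiar device in control theory \cite{VL,FV}. The passage from unique marginals to well-posedness is that of \cite[Theorem~4.4.2]{EK}. Depperschmidt, Greven and Pfaffelhuber \cite{DGP} also solve martingale problems without approximating processes, by means of a dual process with a continuous potential. Existence results for L\'evy-type operators with discontinuous coefficients, under other hypotheses, are given in \cite{IW,Kuhn}. We are not aware of an earlier use of the partial maximization \eqref{eq:introineq} for this purpose.

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:forward} solves the forward equation, and Section~\ref{sec:transform} contains the transform formula and the main result, Theorem~\ref{thm:main}. The appendix clarifies a point about the domain of $\cL$ and is not needed for the proof.

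\section{Setup}\label{sec:setup}

The setting is that of \cite[Section~2]{KF}. We write $A$, $B_x$ and $\mu_0(x,d\zeta)$ for the two generators and the modulated jump measure.

\subsection{Notation and basic concepts}

\paragraph{Analysis} Let $E^X\subset\R^d$ be an open set or the closure of one. Put $E^Y=\R^m_+\times\R^{n-m}$ with $n\ge1$, and $E=E^X\times E^Y$. Let $I=\{1,\dots,m\}$, $J=\{m+1,\dots,n\}$ and $J(i)=J\cup\{i\}$, and write $y^+=y_I$, $y^*=y_J$. The pairing $\ip{\cdot}{\cdot}$ is bilinear, $e_u(y)=e^{\ip{u}{y}}$, and $(g\otimes h)(x,y)=g(x)h(y)$. Derivatives at boundary points are continuous extensions from the interior. We write $C_0$ for continuous functions vanishing at infinity, $C_c$ for those with compact support, and $\nu f$ for $\int f\,d\nu$. Fix $\rho\in C_c^\infty(\R^n)$ with $0\le\rho\le1$ and $\rho=1$ near $0$, and set $\rho_j(y)=\rho(y/j)$.

Let $\chi_k(\zeta)=(-1)\vee\zeta_k\wedge1$. For $J\subset K\subset\{1,\dots,n\}$ and $\zeta\in E^Y$ define
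\[
\Theta^K_\zeta h(y)=h(y+\zeta)-h(y)-\sum_{k\in K}\chi_k(\zeta)\partial_kh(y),
\qquad
w_K(\zeta)=\sum_{k\notin K}\chi_k(\zeta)+\sum_{k\in K}\chi_k(\zeta)^2 .
\]
Then
\begin{equation}\label{eq:taylor}
|\Theta^K_\zeta h(y)|\le C\,w_K(\zeta)\sup_{y+E^Y}\big(|h|+|\nabla h|+|\nabla^2h|\big).
\end{equation}
Indeed, if $|\zeta_k|\le1$ for all $k$, expand to second order in the directions in $K$ and to first order in the others. Otherwise $w_K(\zeta)\ge1$.

\paragraph{Probability} Let $E^\Delta=E\cup\{\Delta\}$ be the one-point compactification. Functions on $E$ are given the value $0$ at $\Delta$. The coordinate process on the space $\Omega$ of c\`adl\`ag $E^\Delta$-valued paths is $Z=(X,Y)$. Its natural filtration, completed under the measure at hand, is $(\cF_t)$.

\subsection{Markov-modulated affine processes}

\paragraph{The generator of $X$}
\begin{assumption}\label{ass:A}
The operator $(A,D(A))$ generates a conservative Feller semigroup $(T_t)$ on $C_0(E^X)$, and $C^2_c(E^X)$ is a core for $A$.
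\end{assumption}
We write $T_t(x,dx')$ for the transition kernels and $\Pp^X_x$, $\E^X_x$ for the law of this Feller process started at $x$. On functions of several variables, $A$ and $T_t$ act in $x$.

\paragraph{The generator of $(X,Y)$}
\begin{definition}\label{def:adm}
The following parameters are called \emph{$x$-admissible}:
\begin{itemize}
\item bounded Borel functions $a,b,c$ on $E^X$, where $a(x)$ is a symmetric positive semidefinite $n\times n$ matrix with $a_{II}(x)=0$, $b(x)\in E^Y$ and $c(x)\ge0$;
\item symmetric positive semidefinite matrices $\alpha_i$, $i\in I$, with $(\alpha_i)_{kl}=0$ for $k,l\in I\setminus\{i\}$;
\item $\beta\in\R^{n\times n}$ with $\beta_{IJ}=0$ and $\beta_{kl}\ge0$ for distinct $k,l\in I$, and $\gamma\in\R^m_+$;
\item a Borel kernel $\mu_0(x,d\zeta)$ and measures $\mu_i(d\zeta)$, $i\in I$, on $E^Y\setminus\{0\}$, with
\[
\sup_x\int w_J(\zeta)\,\mu_0(x,d\zeta)<\infty,\qquad \int w_{J(i)}(\zeta)\,\mu_i(d\zeta)<\infty .
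\]
\end{itemize}
\end{definition}
Assumption~\ref{ass:A} and a set of $x$-admissible parameters are in force throughout. For $h\in C^2_b(E^Y)$ put
\begin{align*}
B_xh(y)={}&\sum_{k,l=1}^n\Big(a(x)+\sum_{i\in I}y_i\alpha_i\Big)_{kl}\partial_k\partial_lh(y)+\ip{b(x)+\beta y}{\nabla h(y)}-\big(c(x)+\ip{\gamma}{y^+}\big)h(y)\\
&+\int\Theta^J_\zeta h(y)\,\mu_0(x,d\zeta)+\sum_{i\in I}y_i\int\Theta^{J(i)}_\zeta h(y)\,\mu_i(d\zeta).
\end{align*}
The only term that grows in $y^*$ is $Hh(y)=\ip{\beta_{JJ}y^*}{\nabla_Jh(y)}$. Set
\[
[h]_1=(1+|y^+|)\big(|h|+|\nabla h|+|\nabla^2h|\big),\qquad [h]_2=|Hh|,\qquad \|h\|_*=\sup\,[h]_1 .
\]
For a function $f$ on $E$, these expressions and $B_x$ refer to the variable $y$. Define $\cL f=Af+B_xf$ on the space of real functions
\[
\cD=\big\{f\in C^2(E)\cap C_0(E):\ f(\cdot,y)\in D(A)\text{ for all }y,\ \ Af\text{ bounded},\ \ [f]_1,[f]_2\in C_0(E)\big\}.
\]
This space contains $C^2_c(E^X)\otimes C^2_c(E^Y)$, so it is dense in $C_0(E)$. For $f\in\cD$ the function $\cL f$ is Borel, and it is bounded by Lemma~\ref{lem:B}(a) below.

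\begin{remark}
In \cite{KF} the boundedness of $Af$ is not listed in the definition of the domain, but it is used in the tightness proof. It has to be read into the definition: without it the martingale problem can have no solution (Example~\ref{ex:unbounded}). When $Af$ is unbounded, the martingale property still holds after stopping (Proposition~\ref{prop:local}).
\end{remark}

\begin{definition}
A probability measure $\Pp$ on $\Omega$ \emph{solves the martingale problem} from $z\in E$ if $\Pp(Z_0=z)=1$ and
\[
M^f_t=f(Z_t)-f(z)-\int_0^t\cL f(Z_s)\,ds
\]
is an $(\cF_t)$-martingale for every $f\in\cD$. The problem is \emph{well-posed} if it has exactly one solution from every $z$. A Markov process with sub-Markov transition function $(P_t)$ on $E$ is an \emph{MMAP} if its full generator extends $\cL$, that is, if
\begin{equation}\label{eq:dynkin}
P_tf-f=\int_0^tP_s\cL f\,ds,\qquad f\in\cD,\ t\ge0 .
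\end{equation}
\end{definition}

\section{The associated Forward Equation}\label{sec:forward}

A measurable family $(\nu_t)_{t\ge0}$ of sub-probability measures on $E$ solves the \emph{forward equation} if
\begin{equation}\label{eq:FE}
\nu_tf=\nu_0f+\int_0^t\nu_s\cL f\,ds,\qquad f\in\cD,\ t\ge0 .\tag{FE}
\end{equation}
Since $\cD$ is dense, $t\mapsto\nu_t\phi$ is then continuous for every $\phi\in C_0(E)$. We construct solutions with the help of two lemmas. The first collects elementary facts about $B_x$.

\begin{lemma}\label{lem:B}
There is a constant $C$ such that the following hold for all $x\in E^X$ and all $h\in C^2(E^Y)$ with $\|h\|_*<\infty$.
\begin{enumerate}
\item[(a)] $|B_xh-Hh|\le C\|h\|_*$. If $[h]_1,[h]_2\in C_0(E^Y)$, then $B_xh\in C_0(E^Y)$.
\item[(b)] If $h$ is real and attains a nonnegative maximum at $y$, then $B_xh(y)\le0$.
\item[(c)] $B_x(\rho_jh)-\rho_jB_xh$ is bounded by $C\|h\|_*$ and tends to $0$ pointwise as $j\to\infty$.
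\end{enumerate}
\end{lemma}

\begin{proof}
(a) The local terms of $B_x-H$ have coefficients of size at most $C(1+|y^+|)$. Adding an element of $E^Y$ to $y$ does not decrease $|y^+|$. Hence \eqref{eq:taylor} gives
\[
(1+|y^+|)\,|\Theta^K_\zeta h(y)|\le C\,w_K(\zeta)\,\|h\|_* ,
\]
and the bound follows. If $[h]_1\in C_0(E^Y)$, the left side belongs to $C_0(E^Y)$ for each $\zeta$. Dominated convergence then gives the second claim.

(b) Let $N=\{k\in I:y_k=0\}$. In the directions outside $N$, the gradient of $h$ at $y$ vanishes and the Hessian is negative semidefinite. For $k\in N$ we have $\partial_kh(y)\le0$ and $(b(x)+\beta y)_k\ge0$. Also for $k\in N$, the $k$th diagonal entry of the positive semidefinite matrix $a(x)+\sum_iy_i\alpha_i$ is zero, so its $k$th row and column vanish. Thus the diffusion and drift terms are nonpositive. The compensators of the jumps involve only $\nabla_Jh(y)$ and $y_i\partial_ih(y)$, which are zero. So the jump terms are nonpositive, and so is the killing term.

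(c) We have $\|\rho_jh\|_*\le C\|h\|_*$ and $H(\rho_jh)-\rho_jHh=h\,(H\rho)(\cdot/j)$. The bound therefore follows from (a). For fixed $y$ and large $j$, $\rho_j=1$ on the unit ball around $y$, and the difference equals
\[
\int_{|\zeta|>1}\big((\rho_j-1)h\big)(y+\zeta)\,\Big(\mu_0(x,d\zeta)+\sum_{i\in I}y_i\mu_i(d\zeta)\Big).
\]
The measure is finite on $\{|\zeta|>1\}$, so this tends to $0$.
\end{proof}

Let $\cC$ be the space of real $f\in C_0(E)$ with jointly continuous $y$-derivatives up to order two such that $f(\cdot,y)\in D(A)$ for all $y$ and $Af,[f]_1,[f]_2\in C_0(E)$. It too contains $C^2_c(E^X)\otimes C^2_c(E^Y)$. Let $\cV$ be the linear span of the functions $\eta(s)f(x,y)$ with $\eta\in C^1_c([0,\infty))$ and $f\in\cC$.

Let $\cW$ be the space of bounded real Borel functions $\phi(s,x,y)$ that vanish for large $s$ and satisfy $\phi(s,x,\cdot)\in C_0(E^Y)$ for all $(s,x)$. By Lemma~\ref{lem:B}(a), the operator $G=-(\partial_s+\cL)$ maps $\cV$ into $\cW$. Fix $z_0=(x_0,y_0)\in E$, and for $\phi\in\cW$ put
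\[
\overline\phi(s,x)=\sup_y\phi(s,x,y),\qquad p(\phi)=\int\overline\phi\,d\pi,\qquad\text{where }\pi(ds,dx)=ds\,T_s(x_0,dx).
\]
Note that $\overline\phi\ge0$, because $\phi(s,x,\cdot)$ vanishes at infinity. The functional $p$ is finite and sublinear on $\cW$. The next lemma is inequality \eqref{eq:introineq}.

\begin{lemma}\label{lem:max}
For every $f\in\cV$ we have $f(0,z_0)\le p(Gf)$.
\end{lemma}

\begin{proof}
The function $\overline f$ belongs to $C_0([0,\infty)\times E^X)$. Consider
\[
D_\eps(s,x)=\eps^{-1}\big(T_\eps\overline f(s+\eps,\cdot)(x)-\overline f(s,x)\big).
\]
If $\overline f(s,x)=0$, then $D_\eps(s,x)\ge0$. Otherwise $\overline f(s,x)=f(s,x,y)>0$ for some $y$. Since $\overline f\ge f(\cdot,\cdot,y)$,
\[
D_\eps(s,x)\ge\eps^{-1}\big(T_\eps f(s+\eps,\cdot,y)(x)-f(s,x,y)\big)=\eps^{-1}\int_0^\eps T_r(\partial_s+A)f(s+r,\cdot,y)(x)\,dr .
\]
The right side is bounded by $\|(\partial_s+A)f\|_\infty$. As $\eps\downarrow0$ it tends to $(\partial_s+A)f(s,x,y)$, which is at least $-Gf(s,x,y)$ by Lemma~\ref{lem:B}(b). In both cases, therefore, $D_\eps$ is uniformly bounded below and $\liminf_{\eps\downarrow0}D_\eps\ge-\overline{Gf}$. Moreover, all $D_\eps$ vanish outside one bounded time interval.

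The function $q(s)=T_s\overline f(s,\cdot)(x_0)$ is continuous and has compact support. The semigroup property gives
\[
\int D_\eps\,d\pi=\eps^{-1}\int_0^\infty\big(q(s+\eps)-q(s)\big)\,ds=-\eps^{-1}\int_0^\eps q(s)\,ds\longrightarrow-\overline f(0,x_0).
\]
Fatou's lemma now yields $f(0,z_0)\le\overline f(0,x_0)\le\int\overline{Gf}\,d\pi$.
\end{proof}

\begin{theorem}\label{thm:FE}
For every $z_0\in E$, equation \eqref{eq:FE} has a solution with $\nu_0=\delta_{z_0}$.
\end{theorem}

\begin{proof}
\emph{Step 1: The space-time measure.} By Lemma~\ref{lem:max} applied to $\pm f$, the formula $\Lambda(Gf)=f(0,z_0)$ defines a linear functional on $G(\cV)$, and $\Lambda\le p$ there. By the Hahn--Banach theorem it extends to $\cW$ with $\Lambda\le p$. If $\phi\le0$, then $p(\phi)=0$, so $\Lambda$ is positive. By the Riesz theorem, $\Lambda$ is given on $C_c([0,\infty)\times E)$ by a Radon measure $\nu$.

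For $0\le\eta\in C_c([0,\infty)\times E^X)$ we have $\nu(\eta\rho_j)\le p(\eta\rho_j)=\pi(\eta)$. Letting $j\to\infty$ shows that the $(s,x)$-marginal of $\nu$ is at most $\pi$. Hence both $|\Lambda\phi|$ and $|\nu\phi|$ are at most $p(|\phi|)$ on $\cW$. Now $p(|\cdot|)$ is the norm of $L^1(\pi;C_0(E^Y))$, and $C_c([0,\infty)\times E)$ is dense in that space. So $\Lambda\phi=\nu\phi$ for all $\phi\in\cW$. The $s$-marginal of $\nu$ is at most Lebesgue measure, so $\nu(ds,dz)=ds\,\nu_s(dz)$ with sub-probability measures $\nu_s$.

\emph{Step 2: The equation on $\cC$.} For $f\in\cC$ and $\eta\in C^1_c([0,\infty))$, the identity $\nu(G(\eta f))=\eta(0)f(z_0)$ reads
\[
-\int_0^\infty\big(\eta'(s)\,\nu_sf+\eta(s)\,\nu_s\cL f\big)\,ds=\eta(0)f(z_0).
\]
As $\eta$ is arbitrary, for almost every $t$ we have
\begin{equation}\label{eq:ae}
\nu_tf=f(z_0)+\int_0^t\nu_s\cL f\,ds .
\end{equation}
Choose a countable subset of $\cC$ that is dense in $C_0(E)$, and one null set of times outside which \eqref{eq:ae} holds for all its members. The right side of \eqref{eq:ae} is continuous in $t$. So at each exceptional time we can redefine $\nu_t$ as the vague limit along the other times, and then $t\mapsto\nu_t\phi$ is continuous for every $\phi\in C_0(E)$. By continuity, \eqref{eq:ae} now holds for all $t\ge0$ and all $f\in\cC$. In particular $\nu_0=\delta_{z_0}$.

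\emph{Step 3: The equation on $\cD$.} Acting in $x$, $(T_r)$ is a strongly continuous contraction semigroup on $C_0(E)$, as one checks on products. It commutes with $y$-derivatives and with multiplication by functions of $y$. For $f\in\cD$ put $f_\eps=\eps^{-1}\int_0^\eps T_rf\,dr$. The functions $Hf$ and $(1+|y^+|)\partial f$, where $\partial$ is any $y$-derivative of order at most two, lie in $C_0(E)$. Hence $[f_\eps]_1,[f_\eps]_2\in C_0(E)$, and $[f_\eps-f]_1+[f_\eps-f]_2\to0$ uniformly. Also $Af_\eps=\eps^{-1}(T_\eps f-f)$ lies in $C_0(E)$, is bounded by $\|Af\|_\infty$, and tends to $Af$ pointwise. Thus $f_\eps\in\cC$, and by Lemma~\ref{lem:B}(a), $(f_\eps,\cL f_\eps)\to(f,\cL f)$ boundedly and pointwise. So \eqref{eq:ae} holds for $f$.
\end{proof}

\section{Transform Formula and Existence}\label{sec:transform}

Let $\cU=\{u\in\mathbb{C}^n:\operatorname{Re}u_I\le0,\ \operatorname{Re}u_J=0\}$. Let $\cU^\circ$ be the subset on which $\operatorname{Re}u_i<0$ for all $i\in I$. For $u\in\cU$ define
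\begin{align*}
F(x,u)&=\ip{a(x)u}{u}+\ip{b(x)}{u}-c(x)+\int\Theta^J_\zeta e_u(0)\,\mu_0(x,d\zeta),\\
R_i(u)&=\ip{\alpha_iu}{u}+(\beta^\top u)_i-\gamma_i+\int\Theta^{J(i)}_\zeta e_u(0)\,\mu_i(d\zeta),\qquad i\in I,
\end{align*}
and $R_J(u)=(\beta^\top u)_J$. Then
\begin{equation}\label{eq:symbol}
B_xe_u(y)=\big(F(x,u)+\ip{R(u)}{y}\big)e_u(y).
\end{equation}
By \eqref{eq:taylor}, $F$ is continuous in $u$ and $|F(x,u)|\le C(1+|u|^2)$.

The function $R$ does not involve the modulation. We quote the following fact about ordinary differential equations from \cite[Propositions~6.1 and~6.4]{DFS}. \emph{There is a continuous map $\psi:[0,\infty)\times\cU\to\cU$ such that, for each $u\in\cU^\circ$, $\psi(\cdot,u)$ is the unique $\cU^\circ$-valued solution of}
\begin{equation}\label{eq:riccati}
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u .
\end{equation}
By continuity, \eqref{eq:riccati} holds for all $u\in\cU$. For a bounded Borel function $g$ on $E^X$ put
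\begin{equation}\label{eq:phi}
\varphi^g(t,x;u)=\E^X_x\Big[g(X_t)\exp\Big(\int_0^tF\big(X_s,\psi(t-s,u)\big)\,ds\Big)\Big].
\end{equation}

\begin{theorem}\label{thm:transform}
Every solution of \eqref{eq:FE} satisfies, for all $t\ge0$, $u\in\cU$ and bounded Borel $g$,
\begin{equation}\label{eq:transform}
\nu_t(g\otimes e_u)=\int\varphi^g(t,x;u)\,e^{\ip{\psi(t,u)}{y}}\,\nu_0(dx,dy).
\end{equation}
\end{theorem}

\begin{proof}
Both sides are continuous in $u$, so we may assume $u\in\cU^\circ$. Fix $t$, and for $s\in[0,t]$ set
\[
h_s=e_{\psi(t-s,u)},\qquad F_s(x)=F(x,\psi(t-s,u)),\qquad\lambda_s(g)=\nu_s(g\otimes h_s).
\]
The $F_s$ are uniformly bounded, and each $\lambda_s$ is a complex measure on $E^X$ of total variation at most $1$. Since $\psi([0,t],u)$ is a compact subset of $\cU^\circ$, we have $\sup_s\|h_s\|_*<\infty$. By \eqref{eq:symbol} and \eqref{eq:riccati},
\begin{equation}\label{eq:harmonic}
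(\partial_s+B_x)h_s=F_s(x)h_s .
\end{equation}

\emph{Step 1: A Volterra equation.} Because $C^2_c(E^X)$ is a core, \eqref{eq:FE} extends to $g\otimes h$ with $g\in D(A)$ and complex $h\in C^2_c(E^Y)$. Fix $g\in D(A)$ and $r\le t$, and let $f_s=T_{r-s}g\otimes\rho_jh_s$ for $s\in[0,r]$. In the supremum norm, $s\mapsto f_s$ is continuously differentiable, and $s\mapsto\cL f_s$ is continuous by Lemma~\ref{lem:B}(a). For $s<s'$,
\[
\nu_{s'}f_{s'}-\nu_sf_s=\int_s^{s'}\big(\nu_{s'}(\partial_\sigma f_\sigma)+\nu_\sigma(\cL f_s)\big)\,d\sigma .
\]
Summing over a partition of $[0,r]$ and letting the mesh tend to zero gives
\[
\nu_rf_r-\nu_0f_0=\int_0^r\nu_s\big((\partial_s+\cL)f_s\big)\,ds .
\]
By \eqref{eq:harmonic},
\[
(\partial_s+\cL)f_s=T_{r-s}g\cdot\big(\rho_jF_sh_s+B_x(\rho_jh_s)-\rho_jB_xh_s\big).
\]
Let $j\to\infty$. Lemma~\ref{lem:B}(c) and dominated convergence yield
\begin{equation}\label{eq:volterra}
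\lambda_r(g)=\lambda_0(T_rg)+\int_0^r\lambda_s(F_s\,T_{r-s}g)\,ds,\qquad0\le r\le t .
\end{equation}
As functions of $g$, both sides are integrals against complex measures. Since $D(A)$ is dense in $C_0(E^X)$, \eqref{eq:volterra} holds for all bounded Borel $g$.

\emph{Step 2: Iteration.} Substitute \eqref{eq:volterra} into itself repeatedly. The remainder containing $k$ factors $F_s$ is at most $\|g\|_\infty(t\sup_s\|F_s\|_\infty)^k/k!$, which tends to $0$. Therefore
\[
\lambda_t(g)=\sum_{k\ge0}\ \int_{0<s_1<\dots<s_k<t}\lambda_0\big(T_{s_1}F_{s_1}T_{s_2-s_1}\cdots F_{s_k}T_{t-s_k}g\big)\,ds_1\cdots ds_k .
\]
By the Markov property of $X$, the $k$th term equals
\[
\frac1{k!}\int\E^X_x\Big[g(X_t)\Big(\int_0^tF_s(X_s)\,ds\Big)^k\Big]\,\lambda_0(dx).
\]
Summing gives $\lambda_t(g)=\lambda_0(\varphi^g(t,\cdot\,;u))$, which is \eqref{eq:transform}.
\end{proof}

We can now prove the theorem of Kurt and Frey \cite[Section~4]{KF}.

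\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:A} hold and let the parameters be $x$-admissible. Then the martingale problem for $(\cL,\cD)$ is well-posed. Its solutions $(\Pp_z)_{z\in E}$ form an MMAP, which has the strong Markov property with respect to $(\cF_{t+})$. For $z=(x,y)\in E$, $t\ge0$, $u\in\cU$ and bounded Borel $g$,
\begin{equation}\label{eq:main}
\E_z\big[g(X_t)e^{\ip{u}{Y_t}}\big]=\varphi^g(t,x;u)\,e^{\ip{\psi(t,u)}{y}} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: The transition function.} Let $(P_t(z,\cdot))_{t\ge0}$ be a solution of \eqref{eq:FE} starting from $\delta_z$, as provided by Theorem~\ref{thm:FE}. Then \eqref{eq:dynkin} holds. By Theorem~\ref{thm:transform}, $P_t(g\otimes e_u)(z)$ equals the right side of \eqref{eq:main}, which is Borel in $z$. The functions $g\otimes e_u$ with $u\in i\R^n$ include $1$, are closed under products and conjugation, and generate the Borel sets of $E$. By the monotone class theorem they determine finite measures, and $P_t$ is a Borel kernel. So Theorem~\ref{thm:transform} says that
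\begin{equation}\label{eq:unique}
\nu_t=\nu_0P_t\qquad\text{for every solution of \eqref{eq:FE}.}
\end{equation}
Applied to $\nu_t=P_{s+t}(z,\cdot)$, this gives $P_{s+t}=P_sP_t$.

\emph{Step 2: The process.} We follow the usual construction for Feller processes \cite[Theorem~III.2.7]{RY}. Send the missing mass to $\Delta$ and make $\Delta$ absorbing. Kolmogorov's extension theorem gives an $E^\Delta$-valued Markov process $\widetilde Z$ with this transition function and $\widetilde Z_0=z$. For $f\in\cD$, \eqref{eq:dynkin} gives $\|P_tf-f\|_\infty\le t\|\cL f\|_\infty$. Hence $f(\widetilde Z_t)+t\|\cL f\|_\infty$ is a submartingale, and almost surely it has left and right limits along the rationals at every time. Countably many $f\in\cD$ separate the points of the compact space $E^\Delta$, so $\widetilde Z$ has such limits too. Its right limits form a c\`adl\`ag process.

This process is a modification of $\widetilde Z$. Indeed, by density, $P_\eps\phi\to\phi$ uniformly for every $\phi\in C_0(E)$, and so
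\[
\E\big[(f(\widetilde Z_{t+\eps})-f(\widetilde Z_t))^2\big]\le\|P_\eps(f^2)-2fP_\eps f+f^2\|_\infty\longrightarrow0 .
\]
Let $\Pp_z$ be the law of the modification. By the Markov property and \eqref{eq:dynkin}, $\Pp_z$ solves the martingale problem from $z$. The family $(\Pp_z)$ is an MMAP and satisfies \eqref{eq:main}.

\emph{Step 3: Uniqueness and the strong Markov property.} Let $\Pp$ be any solution from $z$. Let $\tau$ be a bounded $(\cF_{t+})$-stopping time and let $\Gamma\in\cF_{\tau+}$. By optional sampling, the measures $\nu_t=\Pp(\Gamma\cap\{Z_{\tau+t}\in\cdot\,\})$, restricted to $E$, solve \eqref{eq:FE}. So \eqref{eq:unique} gives
\[
\E\big[\phi(Z_{\tau+t})\mid\cF_{\tau+}\big]=P_t\phi(Z_\tau)
\]
for all bounded Borel $\phi$ vanishing at $\Delta$. Adding constants extends this to all bounded Borel $\phi$ on $E^\Delta$. Deterministic times $\tau$ show that $\Pp$ and $\Pp_z$ have the same finite-dimensional distributions, so $\Pp=\Pp_z$. For an arbitrary stopping time $\tau$, apply the identity to $\tau\wedge k$ on the event $\{\tau\le k\}$ and let $k\to\infty$. This gives the strong Markov property on $\{\tau<\infty\}$.
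\end{proof}

\paragraph{Comments} Formula \eqref{eq:intro} is the case $g=1$. The expectation in \eqref{eq:phi} is taken under the law of the Feller process $X$ itself. In \cite{KF} it is written under $\Pp_z$ and treated as depending only on the law of $X$. The distinction matters only if $Z$ can reach $\Delta$. To see this, note that $\operatorname{Re}F\le0$, so \eqref{eq:main} with $u=0$ gives $P_t(g\otimes1)(x,y)\le T_tg(x)$ for $g\ge0$. Hence, if $Z$ stays in $E$, the finite-dimensional distributions of $X$ under $\Pp_z$ are dominated by those of $\Pp^X_x$, and the two laws agree.

\appendix
\section{Additional results on the domain}

Let $\widehat\cD$ be defined like $\cD$, but without requiring $Af$ to be bounded. Existence can fail if $\cD$ is replaced by $\widehat\cD$.

\begin{example}\label{ex:unbounded}
Let $A$ generate Brownian motion on $\R$. Take $m=n=1$, $\mu_0=\delta_1$, and all other parameters zero. By Theorem~\ref{thm:main}, the only possible solution from $(0,0)$ consists of a Brownian motion $X$ and an independent Poisson process $Y$. Choose $0\ne\kappa\in C_c^\infty(\R)$ and $h\in C_c^\infty((-\frac12,\frac12))$ with $h(0)=1$. For any frequencies $\omega_k\ge1$, the function
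\[
f(x,y)=\sum_{k\ge1}2^{-k}g_k(x)h(y-k),\qquad g_k(x)=\kappa(x)\sin(\omega_kx),
\]
belongs to $\widehat\cD$. Condition on $\{Y_1=k\}$, and let $\sigma$ be the $k$th jump time of $Y$. By It\^o's formula, $M^f_1$ differs from $2^{-k}N$, where $N=\int_\sigma^1g_k'(X_s)\,dX_s$, by at most a constant that depends only on $\omega_1,\dots,\omega_{k-1}$. For large $\omega_k$, the It\^o isometry and the Riemann--Lebesgue lemma give $\|N\|_2\ge c_k\omega_k$ with $c_k>0$. The Burkholder--Davis--Gundy inequality gives $\|N\|_4\le C\omega_k$. By H\"older's inequality, $\|N\|_1\ge\|N\|_2^3/\|N\|_4^2\to\infty$ as $\omega_k\to\infty$. So we can choose the $\omega_k$ successively such that $\E[|M^f_1|;\,Y_1=k]\ge1$ for all $k$. Then $M^f_1$ is not integrable.
\end{example}

On $\widehat\cD$ the martingale property holds in the following local form.

\begin{proposition}\label{prop:local}
Let $f\in\widehat\cD$, let $Q\subset E$ be compact, and let $\tau=\inf\{t:Z_t\notin Q\}$. Then $(M^f_{t\wedge\tau})_{t\ge0}$ is an $(\cF_{t+})$-martingale under every $\Pp_z$.
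\end{proposition}

\begin{proof}
Choose $\kappa_j\in C^2_c(E^X)$ with $0\le\kappa_j\le1$ such that, on any given compact set, $\kappa_j=1$ for all large $j$. Put $f_j=\kappa_j\rho_jf$. By the closed graph theorem, $A$ is bounded on the $C^2$ functions supported in a fixed compact set, so $f_j\in\cD$. Since $f_j\to f$ uniformly, it suffices to show that $\cL f_j\to\cL f$ boundedly and pointwise on $Q$. For the part $B_x$ this is Lemma~\ref{lem:B}(c).

For the part $A$, fix $\kappa\in C^2_c(E^X)$ with $0\le\kappa\le1$ and $\kappa=1$ on the projection of $Q$. For large $j$ we have $|(1-\kappa_j)f|\le\theta_j(1-\kappa)$, where $\theta_j=\|(1-\kappa_j)f\|_\infty\to0$. On $Q$ this gives
\[
|T_\eps((1-\kappa_j)f)|\le\theta_j(\kappa-T_\eps\kappa)\le\theta_j\,\eps\,\|A\kappa\|_\infty .
\]
Divide by $\eps$ and let $\eps\downarrow0$. For large $j$ we obtain $|Af-Af_j|=|A((1-\kappa_j)f)|\le\theta_j\|A\kappa\|_\infty$ on $Q$.
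\end{proof}

\end{document}
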